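\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bsl}{\setminus}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\bP}{\mathbb P}
\newcommand{\R}{\mathrm R}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\title{Weakly uniform bases without the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\R(\om)$ say that every almost point-finite family becomes
point-finite when a suitable countable set is deleted from each member.
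We show that adding Cohen or random reals never changes the truth value
of $\R(\om)$, and that collapsing $\beth_\om$ forces $\R(\om)$ over every
model of ZFC. Hence the positive answer to the Heath--Lindgren question
on weakly uniform bases is consistent with an arbitrarily large
continuum and, relative to large cardinals, with the Normal Moore Space
Conjecture. The answer is negative under MA $+$ $\cont=\aleph_2$, and the
countable analogue of the question has a negative answer in ZFC.
\end{abstract}

\maketitle

A base is {\em weakly uniform\/} if any two distinct points lie together
in only finitely many of its members. Heath and Lindgren \cite{HL} asked
about the following statement.

\medskip
\noindent (HL) {\em Every first countable $T_1$-space with a weakly
uniform base has a point-countable base.}
\medskip

\noindent
Davis, Reed and Wage \cite{DRW} refuted HL from MA $+$ $\cont>\aleph_2$.
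After a partial result under CH in \cite{AJRS}, Balogh, Davis, Just,
Shelah and Szeptycki \cite{BDJSS} derived HL from their axiom CECA, which
holds in $L$. This axiom constrains the whole universe. It amounts to GCH
together with $\lambda^+\in I[\lambda^+]$ for every singular $\lambda$,
and so by \cite{Sh108} it excludes supercompact cardinals. These results
do not tell us whether HL implies CH, or whether large cardinals refute
it.

We show that neither is the case. Every model of ZFC has a set-generic
extension in which HL holds, and the continuum can then be made as large
as we please by adding Cohen or random reals.

Section~1 isolates the refinement principle $\R(\mu)$ that lies behind
HL, and derives $\R(\beth_\om)$ from Shelah's Revised GCH \cite{Sh460}.
This way of using the Revised GCH is due to Kojman \cite{K} and Soukup
\cite{So}, who applied it to almost disjoint families. Section~2 contains
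the main theorem (Theorem~\ref{main}): $\R(\mu)$ is absolute, in both
directions, for a class of forcing notions that includes all Cohen
forcings and all measure algebras. Nothing is assumed about the ground
model. In Section~3 we draw combinatorial consequences and give three
examples that limit them. Section~4 has the applications to bases.

The main problem in this area is the point-countable base problem of
Collins, Reed and Roscoe \cite{CRR}, and we do not solve it. We show only
that a natural strengthening of its positive answer is false
(Corollary~\ref{smm}).

Results of \cite{BDJSS} are quoted by their numbers in the arXiv version.
Throughout, $\mu$ is an infinite cardinal and $\Theta$ is a sufficiently
large regular cardinal.

\section{The Refinement Principle}

\begin{definition}
{\em A family $\cA=\la A_\al:\al\in K\ra$ is {\em almost point-finite\/}
if each infinite $I\subseteq K$ has a nonempty finite subset $J$ such that
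$\bigcap_{\al\in J}A_\al$ is finite. It is {\em $\mu$-refinable\/} if
there are sets $A'_\al$ of size at most $\mu$ such that
$\la A_\al\bsl A'_\al:\al\in K\ra$ is point-finite. The principle
$\R(\mu)$ says that every almost point-finite family is $\mu$-refinable.}
\end{definition}

In this notation, CECA implies $\R(\om)$ and GCH implies $\R(\om_1)$
\cite[Corollary~5 and Theorem~5]{BDJSS}. Observe that $\cA$ fails to be
almost point-finite if and only if
\begin{equation}\label{half}
\mbox{there are one-to-one sequences }\la\al_n\ra_{n<\om},\ \la a_i\ra_{i<\om}
\mbox{ with }a_i\in A_{\al_n}\mbox{ for all }n\le i .
\end{equation}

The first lemma is the gluing argument of \cite{BDJSS} in the form that
we need.

\begin{lemma}\label{glue}
Let $\cA=\la A_\al:\al\in K\ra$ be almost point-finite. Suppose that
every $L\subseteq K$ with $|L|>\mu$ is covered by a continuous increasing
chain $\la M_\xi\ra_{\xi<\delta}$ of elementary submodels of $H(\Theta)$,
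of limit length, such that $\cA\in M_0$, $|M_\xi|<|L|$ for all $\xi$, and
\begin{equation}\label{trace}
|A_\al\cap M_\xi|\le\mu\quad\mbox{whenever }\al\in K\bsl M_\xi .
\end{equation}
Then $\cA$ is $\mu$-refinable.
\end{lemma}

\pf First note:
\begin{equation}\label{out}
\mbox{if }\cA\in M\prec H(\Theta)\mbox{ and }a\notin M,\mbox{ then }
\{\al\in K\cap M:a\in A_\al\}\mbox{ is finite.}
\end{equation}
Otherwise $a$ would lie in a finite set $\bigcap_{\al\in J}A_\al$ with
$J\subseteq M$ finite. That set is an element of $M$, hence a subset
of~$M$.

We prove by induction on $|L|$ that $\la A_\al:\al\in L\ra$ is
$\mu$-refinable for each $L\subseteq K$. If $|L|\le\mu$, let $E$ be the
union of all finite sets of the form $\bigcap_{\al\in J}A_\al$ with
$J\subseteq L$ finite and nonempty. Then $|E|\le\mu$, and
$A'_\al=E$ works.

If $|L|>\mu$, take a chain as in the hypothesis and put the empty set in
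front of it, so that now $M_0=\emptyset$. The sets
$L_\xi=L\cap(M_{\xi+1}\bsl M_\xi)$ partition $L$. By the induction
hypothesis and (\ref{trace}), there are sets
$A'_\al\supseteq A_\al\cap M_\xi$ of size at most $\mu$, for
$\al\in L_\xi$, such that $\la A_\al\bsl A'_\al:\al\in L_\xi\ra$ is
point-finite.

Fix a point $a$ and let $I=\{\al\in L:a\in A_\al\bsl A'_\al\}$. If
$a\notin\bigcup_\xi M_\xi$, then $I$ is finite by (\ref{out}). Otherwise
$a\in M_{\eta+1}\bsl M_\eta$ for some $\eta$. Then $I\cap M_\eta$ is
finite by (\ref{out}), and $I\cap L_\eta$ is finite by construction. For
$\xi>\eta$ we have $a\in M_\xi$, so $I\cap L_\xi=\emptyset$.\epf

\begin{lemma}\label{upgrade}
Let $\cA=\la A_\al:\al\in K\ra$ be almost point-finite. Suppose that there
are sets $C_\al$ of size at most $\mu$ such that each point belongs to
$A_\al\bsl C_\al$ for at most $\mu$ indices~$\al$. Then $\cA$ is
$\mu$-refinable.
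\end{lemma}

\pf Let $M\prec H(\Theta)$ contain $\cA$ and $\la C_\al:\al\in K\ra$, with
$\mu+1\subseteq M$. For $a\in M$, the set $\{\al:a\in A_\al\bsl C_\al\}$
belongs to $M$ and has size at most $\mu$, so it is a subset of $M$.
Therefore $A_\al\cap M\subseteq C_\al$ for every $\al\in K\bsl M$. Each
$L\subseteq K$ with $|L|>\mu$ is covered by a continuous chain of such
models of size less than $|L|$, and Lemma~\ref{glue} applies.\epf

We use the following form of the Revised GCH \cite{Sh460}. {\em For every
cardinal $\lambda\ge\beth_\om$ there are a regular infinite
$\theta<\beth_\om$ and a family $\mathcal P\subseteq[\lambda]^\theta$ of
size at most $\lambda$ such that each member of $[\lambda]^\theta$ is
covered by fewer than $\theta$ members of $\mathcal P$.} By regularity,
each member of $[\lambda]^\theta$ has infinite intersection with a member
of $\mathcal P$. Since $2^\theta<\lambda$, taking all infinite subsets of
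members of $\mathcal P$ gives:
\begin{itemize}
\item[$(*)$] If $|N|\ge\beth_\om$, then there is a family $\mathcal S$ of
at most $|N|$ infinite sets such that every subset of $N$ of size at
least $\beth_\om$ includes a member of $\mathcal S$.
\end{itemize}

\begin{theorem}\label{zfc}
$\R(\beth_\om)$ holds in ZFC.
\end{theorem}

\pf Let $\mu=\beth_\om$, and let $\cA=\la A_\al:\al\in K\ra$ be almost
point-finite. Call $M\prec H(\Theta)$ {\em layered\/} if $\cA\in M$ and
$M$ is the union of an increasing well-ordered chain of sets $N$ with
$\mu\subseteq N\in M$. The union of an increasing $\in$-chain of length
$\om$ of elementary submodels that include $\mu\cup\{\cA\}$ is layered.
So every subset of $H(\Theta)$ of size $\lambda$, where
$\mu\le\lambda\le|K|$, is included in a layered model of size $\lambda$.
The union of an increasing $\in$-chain of layered models of limit length
is again layered. Hence every $L\subseteq K$ with $|L|>\mu$ is covered by
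a continuous chain, of length $\mathrm{cf}(|L|)$, of layered models of
size less than $|L|$. It remains to verify (\ref{trace}).

Let $M$ be layered and suppose that $|A_\al\cap M|>\mu$. The union of a
chain of sets of size less than $\mu$ has size at most $\mu$. So there is
$N\in M$ with $N\subseteq M$ and $|A_\al\cap N|\ge\mu$. By elementarity,
$M$ contains a family $\mathcal S$ as in $(*)$ and a map of $N$ onto
$\mathcal S$. Thus $\mathcal S\subseteq M$, and there is an infinite
$S\in M$ with $S\subseteq A_\al$. The set $\{\beta:S\subseteq A_\beta\}$
is finite and belongs to $M$, so $\al\in M$.\epf

\section{The main theorem}

The following notion is a two-dimensional version of Mej\'\i a's
Fr\'echet-linked sets \cite{Me}, which go back to an argument of Miller
\cite{Mi}. We write $G$ for the generic filter.

\begin{definition}
{\em A subset $Q$ of a forcing notion $\bP$ is {\em doubly Fr\'echet\/} if
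for every array $\la p_{n,i}:n\le i<\om\ra$ of members of $Q$, some
condition of $\bP$ forces the following: there is an infinite
$N\subseteq\om$ such that for each nonempty finite $J\subseteq N$ there are
infinitely many $i\ge\max J$ with $\{p_{n,i}:n\in J\}\subseteq G$.}
\end{definition}

\begin{theorem}\label{main}
Suppose that $\bP$ is the union of at most $\mu$ doubly Fr\'echet sets.
Then $\R(\mu)$ holds if and only if $\bP$ forces $\R(|\mu|)$, where $|\mu|$
is computed in the extension.

The hypothesis holds if $|\bP|\le\mu$. For every $\mu$, it also holds if
$\bP$ adds any number of Cohen reals or is the measure algebra of a
probability space.
\end{theorem}

\pf Write $\bP=\bigcup_{j<\mu}Q_j$ with each $Q_j$ doubly Fr\'echet.

Assume $\R(\mu)$. Let $\la\dot A_\al:\al<\kappa\ra$ be names for subsets of
an ordinal $\lambda$, and suppose that every condition forces this family
to be almost point-finite. It is enough to consider such names, since we
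may rename points and add empty sets to a family. In the ground model put
$$B^j_\al=\{a<\lambda:\ p\Vdash a\in\dot A_\al\mbox{ for some }p\in Q_j\}.$$

We claim that $\la B^j_\al:\al<\kappa\ra$ is almost point-finite for each
$j$. If not, take $\al_n$ and $a_i$ as in (\ref{half}), and for $n\le i$
choose $p_{n,i}\in Q_j$ forcing $a_i\in\dot A_{\al_n}$. Since $Q_j$ is
doubly Fr\'echet, some condition forces that there is an infinite $N$ such
that $\bigcap_{n\in J}\dot A_{\al_n}$ is infinite for all nonempty finite
$J\subseteq N$. This contradicts the assumption on the names.

By $\R(\mu)$, choose $C^j_\al$ of size at most $\mu$ such that
$\la B^j_\al\bsl C^j_\al:\al<\kappa\ra$ is point-finite for each $j$. Let
$C_\al=\bigcup_{j<\mu}C^j_\al$. In $V[G]$ we have
$$A_\al\bsl C_\al\ \subseteq\ \bigcup_{j<\mu}(B^j_\al\bsl C^j_\al).$$
So each point belongs to $A_\al\bsl C_\al$ for at most $|\mu|$ indices.
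Lemma~\ref{upgrade}, applied in $V[G]$, shows that the family is
$|\mu|$-refinable.

Conversely, assume that $\bP$ forces $\R(|\mu|)$. A doubly Fr\'echet set
contains no infinite antichain $\{p_i:i<\om\}$, as the array $p_{n,i}=p_i$
shows. Hence $\bP$ has the $\mu^+$-chain condition. Let
$\la A_\al:\al\in K\ra$ be almost point-finite in $V$. By (\ref{half}),
this says that a certain tree of finite sequences is well-founded, so it
remains true in $V[G]$. Let the names $\dot A'_\al$ be forced to witness
$|\mu|$-refinability. By the chain condition there are sets $A''_\al\in V$
of size at most $\mu$ with $\Vdash\dot A'_\al\cap A_\al\subseteq A''_\al$.
These witness $\mu$-refinability in $V$.

Singletons are doubly Fr\'echet, which settles the case $|\bP|\le\mu$. The
other two cases are Lemmas~\ref{cohen} and~\ref{random}. In their proofs
$\cU$ is a fixed nonprincipal ultrafilter on $\om$, and ``most $i$'' refers
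to $\cU$.

\begin{lemma}\label{cohen}
For every cardinal $\kappa$ and every $k<\om$, the set
$Q=\{p\in\mathrm{Fn}(\kappa,2):|p|\le k\}$ is doubly Fr\'echet.
\end{lemma}

\pf Define the $\cU$-limit of a sequence $\la s_i\ra$ in $Q$ to be the set
of pairs that belong to $s_i$ for most $i$. It is a member of $Q$, and
\begin{equation}\label{lim}
\mbox{every $q$ extending the limit is compatible with $s_i$ for most $i$.}
\end{equation}
Indeed, otherwise one of the finitely many pairs $(\xi,1-q(\xi))$, with
$\xi\in\mathrm{dom}(q)$, would lie in most $s_i$, and hence in the limit.

Let $\la p_{n,i}:n\le i<\om\ra$ be an array in $Q$. Call $\{n,n'\}$
{\em good\/} if $p_{n,i}$ and $p_{n',i}$ are compatible for most $i$. Each
member of $Q$ determines a cylinder in $2^\kappa$ of measure at least
$2^{-k}$, so among any $2^k+1$ members two are compatible. It follows that
any $2^k+1$ integers contain a good pair. By Ramsey's theorem there is an
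infinite $N_0\subseteq\om$ all of whose pairs are good.

Let $r_n$ be the $\cU$-limit of $\la p_{n,i}\ra_{i\ge n}$. Let $r$ be the
limit of $\la r_n\ra_{n<\om}$ along a nonprincipal ultrafilter containing
$N_0$. By (\ref{lim}) for this second ultrafilter, $r$ forces that
$N=\{n\in N_0:r_n\in G\}$ is infinite.

Suppose that $J\subseteq N_0$ is finite and $q$ extends $r_n$ for all
$n\in J$. By (\ref{lim}) and goodness, for most $i$ the functions $q$ and
$p_{n,i}$ $(n\in J)$ are pairwise compatible, so their union is a
condition. By density it is forced that, if $J\subseteq N$, then
$\{p_{n,i}:n\in J\}\subseteq G$ for infinitely many $i$. Thus $r$ is as
required.\epf

\begin{lemma}\label{random}
In the measure algebra of a probability space $(\Omega,m)$, the set
$\{b:m(b)\ge\delta\}$ is doubly Fr\'echet for every $\delta>0$.
\end{lemma}

\pf We use the familiar construction of a Young measure. Let $b_{n,i}$, for
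$n\le i$, be measurable sets of measure at least $\delta$, and put
$b_{n,i}=\emptyset$ for $n>i$. Define $v_i:\Omega\to2^\om$ by
$v_i(w)(n)=1$ iff $w\in b_{n,i}$. For a clopen set $C\subseteq2^\om$, the
set function
$$b\longmapsto\lim_{i\to\cU}m(b\cap v_i^{-1}(C))$$
is finitely additive and bounded by $m$. So it is countably additive and
has a density $f_C:\Omega\to[0,1]$. Almost everywhere we have
$f_{2^\om}=1$, and $f_{C\cup D}=f_C+f_D$ for disjoint $C$ and $D$.

For nonempty finite $J\subseteq\om$ put
$$[J]=\{v\in2^\om:v(n)=1\mbox{ for all }n\in J\},\qquad
c_J=\limsup_i\bigcap_{n\in J}b_{n,i}.$$
Since $m(v_i^{-1}([J])\bsl c_J)\to0$, we get
\begin{equation}\label{supp}
f_{[J]}=0\quad\mbox{almost everywhere outside }c_J .
\end{equation}
Also $\int f_{[\{n\}]}\,dm\ge\delta$. Hence each set
$e_n=\{w:f_{[\{n\}]}(w)\ge\delta/2\}$ has measure at least $\delta/2$, and
so does $q=\limsup_ne_n$. We show that the condition $q$ is as required.

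Let $G$ be generic with $q\in G$, and work in $V[G]$. Each $f_C$ names a
real number $\rho(C)$. The function $\rho$ is a finitely additive
probability on the clopen subsets of $2^\om$, so by compactness it extends
to a Borel probability. Since $q\in G$, we have
$\rho([\{n\}])\ge\delta/2$ for infinitely many $n$. Thus the set of
$v\in2^\om$ that take the value $1$ infinitely often has measure at least
$\delta/2$. Choose such a $v$ in the support of $\rho$, and let
$N=\{n:v(n)=1\}$.

If $J\subseteq N$ is finite and nonempty, then $[J]$ is a neighborhood of
$v$, so $\rho([J])>0$. By (\ref{supp}), $c_J\in G$. By genericity there
are infinitely many $i$ with $\bigcap_{n\in J}b_{n,i}\in G$. This proves
the lemma and Theorem~\ref{main}.\hspace*{\fill}$\Box$ $\Box$

\section{Related Theorems and Examples}

The collapse $\Coll(\om,\mu)$ has size $\mu$ and makes $\mu$ countable. So
Theorems~\ref{zfc} and~\ref{main} give:

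\begin{corollary}\label{force}
{\em (a)} Over any model of ZFC, $\Coll(\om,\beth_\om)$ forces $\R(\om)$.\\
{\em (b)} If $\R(\om)$ holds, then it still holds after adding any number
of Cohen reals or random reals.
\end{corollary}

Under GCH we have $\R(\om_1)$, so $\Coll(\om,\om_1)$ suffices in (a).

Recall that a family has {\em property B\/} if some set meets all of its
members and includes none of them.

\begin{corollary}\label{propB}
$\R(\om)$ implies that every almost point-finite family of uncountable sets
has property B. In particular this conclusion is consistent with an
arbitrarily large continuum.
\end{corollary}

\pf By $\R(\om)$ we can choose countably infinite sets
$S_\al\subseteq A_\al$ that form a point-finite family. The graph joining
$\al$ to $\beta$ when $S_\al\cap S_\beta\ne\emptyset$ has countable
components. By a recursion of length at most $\om$ on each component,
choose pairwise disjoint two-element subsets of the $S_\al$. Now take one
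point from each of these pairs.\epf

Starting from a supercompact cardinal, Hajnal, Juh\'asz and Shelah
\cite{HJS} built a model of GCH with a family of sets of size $\aleph_1$
that have pairwise finite intersections and lack property B. So $\R(\om)$
fails there. By Theorem~\ref{main}, Cohen or random forcing cannot replace
the collapse in Corollary~\ref{force}(a).

By \cite[Corollary~6]{BDJSS}, CECA also gives a point-countable version of
$\R(\om)$. That version does not survive Cohen forcing, so
Theorem~\ref{main} does not extend to the whole main theorem of
\cite{BDJSS}.

\begin{example}
After adding $\aleph_2$ Cohen reals there are sets $A_\al\subseteq\om_1$,
for $\al<\om_2$, such that each countably infinite set is included in only
countably many of them, while no choice of countable sets $A'_\al$ makes
$\la A_\al\bsl A'_\al\ra_{\al<\om_2}$ point-countable.
\end{example}

\pf Let $g:\om_2\times\om_1\to2$ be the generic function, and let
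$A_\al=\{\xi:g(\al,\xi)=1\}$. A countably infinite $S\subseteq\om_1$ has a
name that involves only countably many rows $\al$. For every other row,
$S\not\subseteq A_\al$ by genericity. Each $A_\al$ is uncountable, so each
$A_\al\bsl A'_\al$ is nonempty. Hence some point of $\om_1$ lies in
$\aleph_2$ of these sets.\epf

The next two examples are spaces of the kind used in \cite{DRW}. Let
$L\subseteq Z^\om$ for some set $Z$. Let $P$ be a set of pairs $(k,F)$ such
that $k<\om$, $F\subseteq L$, and all members of $F$ agree on their first
$k$ coordinates. Topologize the disjoint union $X(L,P)=L\cup P$ by making
the points of $P$ isolated and giving $y\in L$ the basic neighborhoods
$$B_n(y)=\{y\}\cup\{(k,F)\in P:k\ge n,\ y\in F\}\qquad(n<\om).$$
Let $\mathcal G_n=\{B_n(y):y\in L\}\cup\{\{p\}:p\in P\}$ and
$\cB=\bigcup_n\mathcal G_n$.

\begin{lemma}\label{space}
$X(L,P)$ is a zero-dimensional Moore space with base $\cB$. Moreover:\\
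{\em (i)} If $F\cap F'$ is finite (countable) for all distinct
$(k,F),(k',F')\in P$, then any two distinct points lie together in only
finitely (countably) many members of $\cB$.\\
{\em (ii)} If for each $h:L\to\om$ there is $(k,F)\in P$ such that
$\{y\in F:h(y)\le k\}$ is uncountable, then $X(L,P)$ is not metalindel\"of.
In particular it has no point-countable base.
\end{lemma}

\pf If $y,y'\in L$ differ at a coordinate below $n$, then
$B_0(y)\cap B_n(y')=\emptyset$. Also $(k,F)\notin B_n(y)$ for $n>k$. So
points are closed and all members of $\cB$ are clopen. The star of $y$ in
$\mathcal G_n$ is $B_n(y)$, and for $n>k$ the star of $(k,F)$ is a
singleton. Thus $\la\mathcal G_n\ra_{n<\om}$ is a development.

(i) No member of $\cB$ contains two points of $L$. A member containing $y$
and $(k,F)$ is some $B_n(y)$ with $n\le k$. A member containing distinct
points $(k,F)$ and $(k',F')$ is some $B_n(y)$ with $n\le k$ and
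$y\in F\cap F'$.

(ii) Given an open cover refining $\mathcal G_0$, choose for each $y\in L$
a member $U_y$ and an integer $h(y)$ with $B_{h(y)}(y)\subseteq U_y$. Then
$U_y\subseteq B_0(y)$, so the $U_y$ are distinct. A point $(k,F)$ as in
(ii) lies in uncountably many of them.\epf

The first of the two examples covers the case of MA $+$ $\neg$CH not
covered by \cite{DRW}. It applies, for instance, under PFA. The forcing is
a one-step version of Baumgartner's method for thinning out almost disjoint
families \cite{B}.

\begin{example}\label{ma}
Assume MA $+$ $\cont=\aleph_2$. There is a zero-dimensional Moore space
with a weakly uniform base that is not metalindel\"of.
\end{example}

\pf Take $L\subseteq2^\om$ of size $\aleph_1$ and identify it with $\om_1$.
Since $2^{\aleph_1}=\aleph_2$, we can list all functions from $L$ to $\om$
as $\la h_\gamma:\gamma<\om_2\ra$. We recursively choose pairs
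$(k_\gamma,F_\gamma)$ of the above kind such that $F_\gamma$ is uncountable
and nonstationary, $h_\gamma$ has constant value $k_\gamma$ on $F_\gamma$,
and $F_\beta\cap F_\gamma$ is finite for $\beta<\gamma$. Lemma~\ref{space}
then applies.

At stage $\gamma$, enumerate the earlier sets $F_\beta$ in type at most
$\om_1$. Their diagonal union is nonstationary. So there are a stationary
$Y\subseteq L$ and an integer $k_\gamma$ such that $Y\cap F_\beta$ is
countable for all $\beta<\gamma$, $h_\gamma$ has constant value $k_\gamma$
on $Y$, and the members of $Y$ agree on their first $k_\gamma$ coordinates.

Consider the pairs $(a,E)$ with $a\subseteq Y$ and $E\subseteq\gamma$
finite. Let $(a',E')\le(a,E)$ if $a'\supseteq a$, $E'\supseteq E$, and
$a'\bsl a$ misses $F_\beta$ for every $\beta\in E$. We check that this
order is ccc.

Suppose that $\{(a_\xi,E_\xi):\xi<\om_1\}$ is an antichain. We may assume
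that the $a_\xi$ and the $E_\xi$ form $\Delta$-systems with roots $a$ and
$E$, and that $a_\xi\bsl a=\{y^\xi_l:l<t\}$ for a fixed $t$. The sets
$Y\cap F_\beta$ are countable. So after thinning out we may also assume
that $a_\eta\bsl a$ misses $F_\beta$ whenever
$\beta\in E\cup\bigcup_{\xi<\eta}E_\xi$. For $\xi<\eta$, incompatibility
now implies that $a_\xi\bsl a$ meets $F_\beta$ for some
$\beta\in E_\eta\bsl E$.

Fix a nonprincipal ultrafilter $\cU$ on $\om$. For each $\eta\ge\om$ there
are $l_\eta<t$ and $\beta_\eta\in E_\eta\bsl E$ with
$\{\xi<\om:y^\xi_{l_\eta}\in F_{\beta_\eta}\}\in\cU$. Choose
$\eta\ne\eta'$ with $l_\eta=l_{\eta'}$. Then $\beta_\eta\ne\beta_{\eta'}$
and $F_{\beta_\eta}\cap F_{\beta_{\eta'}}$ is infinite, a contradiction.

For $\beta<\gamma$ and $\zeta<\om_1$, the conditions $(a,E)$ with
$\beta\in E$ are dense, and so are those with $a\not\subseteq\zeta$. A
filter meeting these $\aleph_1$ dense sets yields an uncountable subset of
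$Y$ that meets each earlier $F_\beta$ in a finite set. Let $F_\gamma$ be an
uncountable nonstationary subset of it.\epf

If ``finitely many'' is weakened to ``countably many'' in the definition of
a weakly uniform base, then no extra axiom is needed.

\begin{example}\label{pairs}
There is a zero-dimensional Moore space that is not metalindel\"of and has
a base in which any two distinct points lie together in only countably many
members.
\end{example}

\pf Let $L=\om_1^{\,\om}$. A {\em $k$-fan\/} is an uncountable subset of
$L$ whose members agree below $k$ and take pairwise distinct values at $k$.
For each $k$, let $\mathcal F_k$ be a maximal family of $k$-fans with
pairwise countable intersections. Let
$P=\{(k,F):k<\om,\ F\in\mathcal F_k\}$. For $k\ne k'$, a $k$-fan and a
$k'$-fan share at most one point. So the countable case of
Lemma~\ref{space}(i) applies.

Let $h:L\to\om$. As a countable product of discrete spaces, $L$ is
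completely metrizable. By the Baire category theorem, some $h^{-1}(n)$ is
dense in the set of extensions of a finite sequence $s$. We may assume that
$k=|s|\ge n$. For each $\xi<\om_1$ choose a point of $h^{-1}(n)$ extending
$s^\frown\xi$. These points form a $k$-fan, which by maximality has
uncountable intersection with some $F\in\mathcal F_k$. So
Lemma~\ref{space}(ii) applies.\epf

\section{Topological Applications}

Following \cite{BDJSS}, call a family $\cB$ of subsets of $X$
{\em $<\om$-weakly uniform\/} if each infinite subset of $X$ has a finite
subset that is included in only finitely many members of $\cB$.
Equivalently, the sets $\cB_x=\{B\in\cB:x\in B\}$, for $x\in X$, form an
almost point-finite family. Every weakly uniform base has this property.
The next lemma is the argument of \cite[Theorem~7]{BDJSS}, which uses CECA
only through $\R(\om)$. We include it for completeness.

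\begin{lemma}\label{top}
Assume $\R(\om)$. Every countably tight $T_1$-space $X$ with a
$<\om$-weakly uniform base $\cB$ has a point-countable base. In particular
HL holds.
\end{lemma}

\pf Let $x$ be nonisolated, and choose a countable $C\subseteq X\bsl\{x\}$
with $x\in\overline C$. Each $B\in\cB_x$ meets $C$ in an infinite set. So
$B$ includes a finite subset of $C$ that lies in only finitely many members
of $\cB$. It follows that $\cB_x$ is countable.

Let $I$ be the set of isolated points. By $\R(\om)$ there are countable
sets $\cB'_x$ such that $\la\cB_x\bsl\cB'_x:x\in I\ra$ is point-finite.
Thus for each $B\in\cB$ the set $E_B=\{x\in I\cap B:B\notin\cB'_x\}$ is
finite. The open sets $B\bsl E_B$ $(B\in\cB)$ and $\{x\}$ $(x\in I)$ form a
base. An isolated point $x$ lies in $B\bsl E_B$ only if $B\in\cB'_x$, so
this base is point-countable.\epf

\begin{theorem}\label{models}
The conclusion of Lemma~\ref{top}, and hence HL, holds in each of the
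following models.\\
{\em (a)} Any extension of a model of CECA by any number of Cohen or random
reals. In particular, over $L$ the continuum can be given any value of
uncountable cofinality, with all cardinals preserved.\\
{\em (b)} The extension of an arbitrary model of ZFC by
$\Coll(\om,\beth_\om)$, and any further extension by Cohen or random reals.
\end{theorem}

\pf In both cases $\R(\om)$ holds, by Corollary~\ref{force}.\epf

\begin{corollary}
{\em (a)} If a supercompact cardinal is consistent, then it is consistent
with HL.\\
{\em (b)} If a strongly compact cardinal is consistent, then it is
consistent that HL holds and every normal Moore space is metrizable.
\end{corollary}

\pf The forcing $\Coll(\om,\beth_\om)$ is smaller than the large cardinal
$\kappa$ in question, so it preserves supercompactness and strong
compactness. This proves (a). For (b), go on to add $\kappa$ random reals.
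By a theorem of Kunen (see \cite{F}), adding strongly compact many random
reals forces the Product Measure Extension Axiom. By Nyikos \cite{N}, this
axiom implies that normal Moore spaces are metrizable. HL holds by
Theorem~\ref{models}(b).\epf

Finally we return to the problem of \cite{CRR}. A space has {\em open
(G)\/} if each point $a$ can be given a countable family $\mathcal W(a)$ of
open neighborhoods so that $\bigcup_{a\in A}\mathcal W(a)$ contains a local
base at every point of $\overline A$, for every set $A$. The problem asks
whether such a $T_1$-space has a point-countable base.

Tkachuk \cite{T} calls a space {\em strongly monotonically monolithic\/} if
each subset $A$ can be given a family $\mathcal O(A)$ of at most
$|A|+\aleph_0$ open sets, containing a local base at every point of
$\overline A$, in such a way that $\mathcal O$ is monotone and commutes
with unions of increasing well-ordered chains. Open (G) implies this
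property. So if all such spaces had point-countable bases, the problem
would have a positive answer.

\begin{corollary}\label{smm}
There is a strongly monotonically monolithic zero-dimensional Moore space
that is not metalindel\"of, and so has no point-countable base.
\end{corollary}

\pf Take the space and the base $\cB$ of Example~\ref{pairs}, and fix a
countable local base at each point. Let $\mathcal O(A)$ consist of the
members of these local bases at points of $A$, together with all $B\in\cB$
such that $|B\cap A|\ge2$. The requirements on size, monotonicity and
unions are immediate. If $x\in\overline A\bsl A$, then every member of
$\cB_x$ meets $A$ in an infinite set and so belongs to $\mathcal O(A)$.\epf

By Theorem~\ref{models}, HL is consistent with $\neg$CH and Martin's Axiom
for countable partial orders, since these hold after adding $\aleph_2$
Cohen reals to $L$. By Example~\ref{ma} and \cite{DRW}, HL contradicts
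MA $+$ $\neg$CH. We do not know what happens in between.

\begin{question}
Is HL consistent with $\neg$CH and Martin's Axiom for $\sigma$-centered
partial orders?
\end{question}

\begin{thebibliography}{99}

\bibitem{AJRS} A.~V. Arhangel'skii, W.~Just, E.~A. Reznichenko and
P.~J. Szeptycki, {\em Sharp bases and weakly uniform bases versus
point-countable bases}, Topology Appl. 100 (2000), 39--46.

\bibitem{BDJSS} Z.~T. Balogh, S.~W. Davis, W.~Just, S.~Shelah and
P.~J. Szeptycki, {\em Strongly almost disjoint sets and weakly uniform
bases}, Trans. Amer. Math. Soc. 352 (2000), 4971--4987;
arXiv:math/9803167.

\bibitem{B} J.~E. Baumgartner, {\em Almost-disjoint sets, the dense set
problem and the partition calculus}, Ann. Math. Logic 9 (1976), 401--439.

\bibitem{CRR} P.~J. Collins, G.~M. Reed and A.~W. Roscoe, {\em The
point-countable base problem}, in: Open Problems in Topology,
North-Holland, 1990, 237--250.

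\bibitem{DRW} S.~W. Davis, G.~M. Reed and M.~L. Wage, {\em Further results
on weakly uniform bases}, Houston J. Math. 2 (1976), 475--480.

\bibitem{F} W.~G. Fleissner, {\em The normal Moore space conjecture and
large cardinals}, in: Handbook of Set-Theoretic Topology, North-Holland,
1984, 733--760.

\bibitem{HJS} A.~Hajnal, I.~Juh\'asz and S.~Shelah, {\em Splitting strongly
almost disjoint families}, Trans. Amer. Math. Soc. 295 (1986), 369--387.

\bibitem{HL} R.~W. Heath and W.~F. Lindgren, {\em Weakly uniform bases},
Houston J. Math. 2 (1976), 85--90.

\bibitem{K} M.~Kojman, {\em Splitting families of sets in ZFC}, Adv. Math.
269 (2015), 707--725.

\bibitem{Me} D.~A. Mej\'\i a, {\em Matrix iterations with vertical support
restrictions}, in: Proceedings of the 14th and 15th Asian Logic
Conferences, World Scientific, 2019, 213--248.

\bibitem{Mi} A.~W. Miller, {\em Some properties of measure and category},
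Trans. Amer. Math. Soc. 266 (1981), 93--114.

\bibitem{N} P.~J. Nyikos, {\em A provisional solution to the normal Moore
space problem}, Proc. Amer. Math. Soc. 78 (1980), 429--435.

\bibitem{Sh108} S.~Shelah, {\em On successors of singular cardinals}, in:
Logic Colloquium '78, North-Holland, 1979, 357--380.

\bibitem{Sh460} S.~Shelah, {\em The Generalized Continuum Hypothesis
revisited}, Israel J. Math. 116 (2000), 285--321.

\bibitem{So} L.~Soukup, {\em Essentially disjoint families, conflict free
colorings and Shelah's Revised GCH}, Acta Math. Hungar. 140 (2013),
293--303.

\bibitem{T} V.~V. Tkachuk, {\em Monolithic spaces and $D$-spaces
revisited}, Topology Appl. 156 (2009), 840--846.

\end{thebibliography}

\end{document}
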